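# A central limit theorem for regularized canonical correlation coefficients under two moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear spectral statistics of the regularized sample canonical correlation coefficients of two independent random vectors whose dimensions are at most comparable to the sample size $n$. Yang and Pan proved a central limit theorem (CLT) for these statistics when one vector has a Gaussian fourth moment and a bounded covariance matrix. We prove a CLT that needs only two moments. It covers all smooth test functions, a ridge on either or both vectors, and unbounded covariance matrices. The centering, mean and variance are computed from the data. The centering consists of a free multiplicative convolution and an explicit leverage correction. When the standardized components are i.i.d. copies of $W_{11}$ and $V_{11}$, the correction can be dropped if and only if $E\min(W_{11}^4,n^2)\,E\min(V_{11}^4,n^2)=o(n)$.

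## 1. Introduction

Many data sets record about as many variables as observations, and the approximations of classical multivariate analysis are then unreliable. A basic question for such data is whether two groups of variables are related. Given $n$ i.i.d. observations of centered vectors $\mathbf x\in\mathbb R^{p_1}$ and $\mathbf y\in\mathbb R^{p_2}$, we wish to test
$$\mathbb H_0:\ \mathbf x\text{ and }\mathbf y\text{ are independent.}\tag{1.1}$$

Since Wilks [24], tests of (1.1) have been built from sample canonical correlation coefficients. Collect the observations in $X$ ($p_1\times n$) and $Y$ ($p_2\times n$). For ridge parameters $t_1,t_2\ge0$, the squared regularized coefficients are the eigenvalues of
$$T_{\mathbf{xy}}=(XX^T+nt_1I)^-XY^T(YY^T+nt_2I)^-YX^T,$$
where $M^-$ is the Moore–Penrose inverse. The nonzero ones are those of $AB$, where
$$A=X^T(XX^T+nt_1I)^-X,\qquad B=Y^T(YY^T+nt_2I)^-Y.\tag{1.2}$$

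For $t_1=t_2=0$ and Gaussian data, Wachter [23] found the limiting spectral distribution, and the fluctuations follow from Zheng's CLT for $F$ matrices [27]. Yang and Pan [25] introduced the case $t_1>0=t_2$ and proved CLTs in both cases (their Theorems 2.2 and 2.3). They assume that the standardized components of $\mathbf x$ have fourth moment 3 and, for $t_1>0$, that the covariance matrix of $\mathbf x$ is bounded. Their regularized centering depends on this matrix, so their tests use sparsity or sample splitting.

Without regularization, the fourth moment condition has since been relaxed. Dörnemann [8] treated the likelihood ratio statistic. Bao, Hu, Xu and Zhang [3] treated analytic statistics of block correlation matrices, assuming all moments, or $4+\delta$ moments and continuous entries. With regularization, H. Li [15] obtained a normal limit for a trace statistic based on a fixed number of principal components of $Y$, and a Tracy–Widom limit for a largest root, assuming all moments for one vector.

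Infinite fourth moments have been studied for Pearson correlation matrices. For regularly varying tails, Li, Pan, Xie and Zhou [16] showed that the usual CLT holds exactly when $x^3P(|W_{11}|>x)\to0$. See [6, 12] for Schott's statistic beyond that threshold.

The natural question left by [25] is whether the CLT holds with two moments only. We show that in general it does not, and we determine exactly when it does. We also show that an observable correction restores it for all finite-variance components.

The proof starts from a factorization in the spirit of Haagerup's approach to the $S$-transform [10]. We then couple the two samples one observation at a time, which writes the characteristic polynomial of $AB$ as a product of $2\times2$ pivots. This plays, for every linear statistic, the role that Girko's method of perpendiculars plays for log-determinants [9, 13]. The off-diagonal parts of the pivots form an approximate martingale with a universal limit. The diagonal parts give the correction.

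Section 2 contains the main results and Section 3 the resulting tests. Lemmas and proofs are in Appendix A.

## 2. Methodology and theory

Write $\tau=n^{-1}\operatorname{tr}$. For a random vector $\mathbf w$ with independent copy $\tilde{\mathbf w}$, set
$$\gamma_n(\mathbf w)=\frac1n+\sup_{\|M\|\le1}E\min\Big\{1,\frac{(\mathbf w^TM\mathbf w-\tilde{\mathbf w}^TM\tilde{\mathbf w})^2}{n^2}\Big\},$$
where the supremum is over real matrices.

**Assumption 1.** $p_1,p_2=O(n)$. The parameters $t_1,t_2\ge0$ may depend on $n$.

**Assumption 2.** $X=\Sigma_{\mathbf{xx}}^{1/2}W$ and $Y=\Sigma_{\mathbf{yy}}^{1/2}V$ with deterministic positive definite $\Sigma_{\mathbf{xx}},\Sigma_{\mathbf{yy}}$. The matrices $W,V$ are independent. Their columns are i.i.d. copies of real vectors $\mathbf w,\mathbf v$ with mean zero and identity covariance.

**Assumption 3.** The variables $(e^T\mathbf w)^2$ and $(e^T\mathbf v)^2$, over all $n$ and all unit vectors $e$, are uniformly integrable. Moreover, $\gamma_1:=\gamma_n(\mathbf w)\to0$ and $\gamma_2:=\gamma_n(\mathbf v)\to0$.

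**Assumption 4.** $\limsup E\tau(A)<1$ and $\limsup E\tau(B)<1$.

**Remark 1.** By the *i.i.d. case* we mean that the entries of $W$, and those of $V$, are i.i.d. with laws not depending on $n$. Assumption 3 is then automatic (Lemma A.9). Conditions on quadratic forms of this kind go back to [2, 26].

Assumption 4 holds for $A$ if $\limsup p_1/n<1$. By Jensen's inequality it also holds if $t_1>0$ and $\operatorname{tr}\Sigma_{\mathbf{xx}}=O(nt_1)$. It excludes the situation $B=I$ of [25, Theorem 2.3(b)], where the statistic does not involve $Y$.

Let $\mu_A,\mu_B$ be the empirical spectral distributions of $A,B$, and let $\boxtimes$ denote free multiplicative convolution. Our statistic is
$$G_n(f)=\operatorname{tr}f(AB)-n\int f\,d(\mu_A\boxtimes\mu_B).\tag{2.1}$$
Here $\operatorname{tr}f(AB)$ is the sum of $f$ over the $n$ eigenvalues of $AB$, all in $[0,1]$.

For $\zeta\in\mathbb C\setminus[-1,1]$ and $\theta=(\alpha,\beta)$ put
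$$K_1=(A-\alpha\zeta)(\zeta-\beta A)^{-1},\qquad K_2=(B-\beta\zeta)(\zeta-\alpha B)^{-1}.\tag{2.2}$$
The equations $\operatorname{tr}K_1=\operatorname{tr}K_2=0$ have an analytic solution $\hat\theta(\zeta)$ vanishing at infinity. Its components, divided by $\zeta$, are the subordination functions of $\mu_A\boxtimes\mu_B$ (see [5]). In this section $\theta=\hat\theta(\zeta)$.

Let $P_k$ be the projection onto the first $k$ coordinates. For $0\le k<n$ define
$$a^{(k)}=\big[K_1(I-P_kK_2P_kK_1)^{-1}\big]_{k+1,k+1},\qquad b^{(k)}=\big[K_2(I-P_kK_1P_kK_2)^{-1}\big]_{k+1,k+1}.$$
With $\rho(\zeta,\zeta')=\tau\big(K_1(\zeta)K_1(\zeta')\big)\,\tau\big(K_2(\zeta)K_2(\zeta')\big)$, set
$$\mathcal D_n(\zeta)=\sum_{k=0}^{n-1}\log(1-a^{(k)}b^{(k)}),\tag{2.3}$$
$$\mathcal M_n(\zeta)=\tfrac12\log(1-\rho(\zeta,\zeta)),\qquad \mathcal V_n(\zeta,\zeta')=-2\log(1-\rho(\zeta,\zeta')).\tag{2.4}$$
These functions are even and analytic off $[-1,1]$, and the branches are those vanishing at infinity. For such a function $H$ and a polynomial $f$, write
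$$H[f]=-\frac1{2\pi i}\oint\zeta f'(\zeta^2)H(\zeta)\,d\zeta,$$
where the contour surrounds $[-1,1]$. We obtain $\mathcal V_n[f,g]$ by applying this in each variable. Section A.1 justifies these definitions and extends them by continuity to $C^\infty[0,1]$.

Let $\mathcal F_0$ be the $\sigma$-field generated by the two samples, each regarded as unordered. It contains $\mu_A$ and $\mu_B$.

**Theorem 2.1.** *Under Assumptions 1–4, for every real $f\in C^\infty[0,1]$,*
$$E\big[e^{i(G_n(f)-\mathcal D_n[f])}\,\big|\,\mathcal F_0\big]-\exp\big\{i\mathcal M_n[f]-\tfrac12\mathcal V_n[f,f]\big\}\to0\quad\text{in probability.}\tag{2.5}$$

By linearity, this gives joint asymptotic normality for finitely many test functions. The mean and variance depend on the data only through $\mu_A,\mu_B$. They have the form familiar from Haar-rotated matrices; compare [4, 17].

The next result decides when the correction is needed. Put $\Lambda_n=n\gamma_1\gamma_2$.

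**Theorem 2.2.** *Suppose Assumptions 1–4 hold.*

(a) *If $\Lambda_n\to0$, then $\mathcal D_n[f]\to0$ in probability for every $f\in C^\infty[0,1]$.*

(b) *In the i.i.d. case, suppose also that $\liminf E\tau(A)>0$ and $\liminf E\tau(B)>0$. The following are equivalent.*

- (i) $E\min(W_{11}^4,n^2)\,E\min(V_{11}^4,n^2)=o(n)$.
- (ii) *For every real $f\in C^\infty[0,1]$, (2.5) holds with $\mathcal D_n[f]$ omitted.*
- (iii) *For $f(x)=x$ and every real $u$, $\;Ee^{iuG_n(f)}-Ee^{-u^2\mathcal V_n[f,f]/2}\to0$.*

**Remark 2.** Condition (i) holds if one vector has a finite fourth moment of any value and the other has finite variance. This includes the moment assumptions of [25]. If $W_{11}$ and $V_{11}$ have the same law, (i) is equivalent to $x^3P(|W_{11}|>x)\to0$, the condition found in [16] for Pearson matrices. For power tails with indices $s_1,s_2\in(2,4)$, it reads $s_1+s_2>6$.

A deterministic centering is also available. Let $\bar\mu_A=E\mu_A$ and $\bar\mu_B=E\mu_B$, and let $\bar\theta=(\bar\alpha,\bar\beta)$ solve $E\operatorname{tr}K_1=E\operatorname{tr}K_2=0$. Define
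$$g_1(\lambda)=\big(\log(1-\bar\beta\lambda/\zeta)\big)[f],\qquad g_2(\lambda)=\big(\log(1-\bar\alpha\lambda/\zeta)\big)[f].$$

**Corollary 2.1.** *Under Assumptions 1–4,*
$$\operatorname{tr}f(AB)-n\!\int\! f\,d(\bar\mu_A\boxtimes\bar\mu_B)=G_n(f)+n\!\int\! g_1\,d(\mu_A-\bar\mu_A)+n\!\int\! g_2\,d(\mu_B-\bar\mu_B)+o_P(1).$$

**Remark 3.** If $t_1=t_2=0$, the last two integrals are negligible and the centering is Wachter's law. If $t_1>0=t_2$, only the $g_1$ term remains. It is an $\mathcal F_0$-measurable linear statistic of $XX^T/n$. Under (i), the fourth moment thus enters the fluctuations studied in [25] only through this term. Its limit for finite $EW_{11}^4$ is described in [18].

**Remark 4.** For nonlinear $f$, the correction depends on the numbering of the observations, and any fixed numbering may be used. We do not identify its limit law when $\Lambda_n\not\to0$. A function singular at 1, such as $\log(1-x)$, is covered only when the spectrum is known to stay away from 1.

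## 3. Test statistics

Every quantity in Theorem 2.1 is observable. If $\mathcal V_n[f,f]$ is bounded away from zero in probability, then under $\mathbb H_0$
$$\frac{G_n(f)-\mathcal D_n[f]-\mathcal M_n[f]}{\mathcal V_n[f,f]^{1/2}}\Rightarrow N(0,1).$$
No sparsity, sample splitting or estimate of a population spectrum is required.

The statistic of [25] corresponds to $f(x)=x$. Since $K_1=(A-\tau A)/\zeta+O(\zeta^{-3})$ at infinity, and similarly for $K_2$,
$$\mathcal D_n[x]=\sum_i(A_{ii}-\tau A)(B_{ii}-\tau B),\quad \mathcal M_n[x]=0,\quad \mathcal V_n[x,x]=2\operatorname{var}(\mu_A)\operatorname{var}(\mu_B).\tag{3.1}$$
The correction is therefore $n$ times the sample covariance of the two sets of leverages. The corrected statistic is
$$\frac{\sum_{i\ne j}A_{ij}B_{ij}}{\{2\operatorname{var}(\mu_A)\operatorname{var}(\mu_B)\}^{1/2}}.$$
The effect of unequal leverages, and the device of deleting diagonal terms, are familiar for quadratic statistics [1, 21]. Formula (2.3) extends this device to all smooth $f$.

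## Appendix A. Lemmas and proofs

For $\zeta\notin[-1,1]$ let $\delta=\operatorname{dist}(\zeta,[-1,1])$ and $\eta=\min(\delta,1)$. We write $u\lesssim v$ or $u=O(v)$ if $|u|\le C\eta^{-C}v$. We write $u=o_*(v)$ if $|u|\le C\eta^{-C}\varepsilon_nv$ with $\varepsilon_n\to0$. These bounds are uniform in $|\zeta|\le20$ and in the parameters $\theta,k$ below.

### A.1. A deterministic decomposition

Choose $|\omega|=1$ such that $r:=\operatorname{Re}(\omega\zeta)=|\operatorname{Re}\omega|+\delta$. The closed disc
$$\mathbb D=\{0\}\cup\{q:\operatorname{Re}(\omega/q)\ge r\}$$
contains $\lambda/\zeta$ for $0\le\lambda\le1$. On $\mathbb D$ we have $|q|\le1/r$ and $\operatorname{Re}(\omega q)\le(\operatorname{Re}\omega)^2/r\le r-\delta$. Hence, for $q,q'\in\mathbb D$ and $x\ge1$,
$$|x-qq'|\ge\max(\delta|q|,\,1-|q|/\delta)\ge\eta^2/2.$$
Let $U$ be the concentric open disc whose radius is larger by $\eta^3/16$. Then
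$$\operatorname{Re}(\omega q)\le r-\eta/2,\qquad \operatorname{dist}(qq',[1,\infty))\ge\eta^2/4\qquad(q,q'\in U).\tag{A.1}$$

Call a matrix $D$ *admissible* if $\operatorname{Re}(\omega v^*Dv)\le(r-\eta/2)|v|^2$ for all $v$. Examples are $\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, diagonal matrices with entries in $U$, and direct sums of these. Let $\mathcal C(D)$ be the set of matrices $g$ such that
$$\operatorname{Re}\big(\omega v^*(u+Dv)\big)\ge r|v|^2\quad\text{whenever }v=gu.$$
In dimension one, $\mathcal C(0)=\mathbb D$.

**Lemma A.1.** *Let $D,D'$ be admissible.*

(a) *$\mathcal C(D)$ is convex, and its elements have norm at most $2/\eta$. For $g\in\mathcal C(D)$, the matrix $g'=g(I-(D'-D)g)^{-1}$ exists and lies in $\mathcal C(D')$. Moreover, $(I-(D'-D)g)^{-1}=I+(D'-D)g'$.*

(b) *If $0\le\mathcal A\le I$, then $\Gamma=\mathcal A(\zeta-D\mathcal A)^{-1}$ exists and lies in $\mathcal C(D)$. If $D=D_{\mathcal I}\oplus D_{\mathcal I^c}$, then $\Gamma_{\mathcal{II}}\in\mathcal C(D_{\mathcal I})$.*

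*Proof.* (a) The defining condition reads $\operatorname{Re}(\omega v^*u)\ge v^*Hv$ for a Hermitian $H\ge\eta/2$. This gives convexity and the norm bound. If $u'=u-(D'-D)v$, then $u'+D'v=u+Dv$. Thus $u'=0$ forces $v=0$ and $u=0$, and the remaining claims follow.

(b) Let $(\zeta-D\mathcal A)h=u$ and $v=\mathcal Ah$. Then $u+Dv=\zeta h$, so
$$\operatorname{Re}\big(\omega v^*(u+Dv)\big)=r\,h^*\mathcal Ah\ge r|v|^2.$$
Taking $u=0$ proves invertibility. For the last claim, take $u$ supported on $\mathcal I$ and use the admissibility of $D_{\mathcal I^c}$. ∎

**Coupling one site at a time.** Let $\mathcal A=A\oplus B$, with indices $1,\dots,n,1',\dots,n'$. Call $\{j,j'\}$ *site* $j$. Fix $\theta\in U^2$ and put $d=1-\alpha\beta$ and $\Delta=\operatorname{diag}(\beta,\alpha)$.

For $0\le k\le n$ write $m=n-k$. Let $D_k$ have the block $\sigma$ at each site $j\le k$ and the block $\Delta$ at each of the other, *uncoupled*, sites. Then
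$$\det(I-D_0\mathcal A/\zeta)=\det(I-\beta A/\zeta)\det(I-\alpha B/\zeta),\qquad \det(I-D_n\mathcal A/\zeta)=\det(I-AB/\zeta^2).$$
With the symmetric matrix $\Gamma=\mathcal A(\zeta-D_k\mathcal A)^{-1}$, define for $j,l>k$
$$a_j=d\,\Gamma_{jj}-\alpha,\qquad b_l=d\,\Gamma_{l'l'}-\beta,\qquad \nu_{jl}=d\,\Gamma_{jl'}.$$
We omit the subscripts when $j=l=k+1$, and show $k$ by a superscript when necessary.

For $k=0$ we have $d\,\Gamma=(K_1+\alpha)\oplus(K_2+\beta)$. Also $d(\sigma-\Delta)^{-1}=\sigma+\operatorname{diag}(\alpha,\beta)$. Woodbury's formula therefore gives, with $P=P_k$,
$$a_j=[K_1(I-PK_2PK_1)^{-1}]_{jj},\qquad \nu_{jl}=[K_1P(I-K_2PK_1P)^{-1}K_2]_{jl},\tag{A.2}$$
and the symmetric formula for $b_l$. This agrees with Section 2.

By Lemma A.1 there are $q_j,q'_l\in\mathbb D$ such that
$$a_j=\frac{q_j-\alpha}{1-\beta q_j},\quad b_l=\frac{q_l'-\beta}{1-\alpha q_l'},\quad 1-a_jb_l=\frac{(1-q_jq_l')(1-\alpha\beta)}{(1-\beta q_j)(1-\alpha q_l')}.\tag{A.3}$$
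Define $\log(1-ab)$ through the principal logarithms of these four factors. It is a mixed second difference of $\log(1-qq')$, so it is $\lesssim|ab|$. Hence
$$\log(1-ab)=-ab+O(|ab|^2).\tag{A.4}$$

Let $g_t$ be the block of $\Gamma$ at site $k+1$ with its off-diagonal entries multiplied by $t\in[-1,1]$. The set $\mathcal C(\Delta)$ is convex and invariant under conjugation by $\operatorname{diag}(1,-1)$, so $g_t\in\mathcal C(\Delta)$. Direct expansion gives
$$\psi(t):=d\det\big(I-(\sigma-\Delta)g_t\big)=(1-t\nu)^2-ab.$$
Lemma A.1(a) shows that $|\psi(t)|^{\pm1}\lesssim1$. Therefore
$$R^{(k)}:=\int_0^1\frac{\psi'(t)}{\psi(t)}\,dt=-\frac{2\nu}{1-ab}-\nu^2+O\big(|\nu|^3+|\nu|^2|a|\big).\tag{A.5}$$
Since $D_{k+1}-D_k$ is supported on one site,
$$\frac{d^{-(m-1)}\det(I-D_{k+1}\mathcal A/\zeta)}{d^{-m}\det(I-D_k\mathcal A/\zeta)}=\psi(1)=\exp\{\log(1-ab)+R^{(k)}\}.\tag{A.6}$$

**Lemma A.2.** *Let $e(\theta)$ be $(Ea,Eb)$ or $(m^{-1}\sum_{j>k}a_j,\,m^{-1}\sum_{l>k}b_l)$. Then $e$ has a unique zero $\theta_*$ in $U^2$, and $\theta_*\in\mathbb D^2$. Moreover, $|e(\theta)|\lesssim|\theta-\theta_*|$ on $U^2$, and $|\theta-\theta_*|\lesssim|e(\theta)|$ on $\mathbb D^2$.*

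*Proof.* By convexity of $\mathcal C(\beta)$ and $\mathcal C(\alpha)$,
$$e=\Big(\frac{F_1-\alpha}{1-\beta F_1},\ \frac{F_2-\beta}{1-\alpha F_2}\Big)$$
for an analytic map $F:U^2\to\mathbb D^2$. The radii of $\mathbb D$ and $U$ have ratio at most $1-c\eta^4$. By the Schwarz–Pick lemma, $F$ contracts the maximum of the two Poincaré metrics by this factor. On $\mathbb D^2$ that metric is comparable to the Euclidean one up to factors $O(1)$. This gives the fixed point and the second bound. The first bound follows from Schwarz's lemma. ∎

For $k=0$ the lemma defines $\bar\theta$ and $\hat\theta$. They are limits of iterates of $F$ started at 0, and $F$ is given by a formula not involving $\omega$. They are therefore analytic in $\zeta$. They are also odd and vanish at infinity.

Put
$$\Phi(\theta)=\operatorname{tr}\log(I-\beta A/\zeta)+\operatorname{tr}\log(I-\alpha B/\zeta)-n\log d,$$
and let $\mathcal D(\theta)=\sum_k\log(1-a^{(k)}b^{(k)})$ and $R(\theta)=\sum_kR^{(k)}$. Multiplying (A.6) over $k$ yields
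$$\operatorname{tr}\log(I-AB/\zeta^2)=\Phi(\theta)+\mathcal D(\theta)+R(\theta),\qquad\theta\in U^2.\tag{A.7}$$
No multiple of $2\pi i$ appears, by continuity in $\theta$ and then in $\zeta$ along $\hat\theta(\zeta)$.

Next consider the identity
$$(I-\beta A/\zeta)(I-K_1K_2)(I-\alpha B/\zeta)=d\,(I-AB/\zeta^2).$$
Apply it to free variables with laws $\mu_A,\mu_B$, for large $\zeta$ and $\theta=\hat\theta$. Then $\tau((K_1K_2)^j)=0$ for all $j\ge1$, and $\tau\log$ is additive near the identity. By analytic continuation,
$$\Phi(\hat\theta)=n\int\log(1-\lambda/\zeta^2)\,d(\mu_A\boxtimes\mu_B)(\lambda).\tag{A.8}$$
The same argument identifies $E\Phi(\bar\theta)$ with the integral against $\bar\mu_A\boxtimes\bar\mu_B$.

**A bound on $\rho$.** At $\hat\theta$, the eigenvalues of $K_1,K_2$ have mean zero. They lie in the two discs that are the images of $\mathbb D$ under the maps in (A.3). Let $[-x_i,y_i]$ be the real chord of the $i$th disc. Its squared radius minus the squared modulus of its center is $x_iy_i$, so $\tau(K_iK_i^*)\le x_iy_i$.

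By (A.1) and (A.3), $|1-uv|\ge c\eta^C$ on the product of the discs. Hence $x_1x_2$ and $y_1y_2$ are at most $1-c\eta^C$. Cauchy–Schwarz now gives
$$|\rho(\zeta,\zeta')|\le1-c\min(\eta,\eta')^C.$$

**Smooth test functions.** Expand $f(\zeta^2)=\sum_jc_jT_{2j}(\zeta)$ in Chebyshev polynomials, so that $|c_j|\le C_\ell\|f\|_{C^\ell}j^{-\ell}$. Integrate the $j$th term over the Bernstein ellipse of parameter $1+1/j$. There $|T_{2j}'|\le Cj^2$ and $\eta\ge cj^{-2}$. For a possibly random $H$ and some fixed $\ell$, we obtain
$$E|H(\zeta)|\lesssim L\quad\Longrightarrow\quad E|H[f]|\le CL\|f\|_{C^\ell}.\tag{A.9}$$
This extends $\mathcal D_n,\mathcal M_n,\mathcal V_n$ to smooth functions, with bounds uniform in $n$ for the last two. Since $(\log(1-\lambda/\zeta^2))[f]=f(\lambda)-f(0)$, (A.7) and (A.8) give
$$G_n(f)=\mathcal D_n[f]+R(\hat\theta)[f].\tag{A.10}$$

### A.2. Leave-out estimates

Let $Z=n^{-1/2}(W\oplus V)$, with columns $z_j,z_{j'}$, and let
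$$S=ZZ^T+t_1\Sigma_{\mathbf{xx}}^{-1}\oplus t_2\Sigma_{\mathbf{yy}}^{-1}.$$
Then $\mathcal A=Z^TS^-Z$. A superscript $[\mathcal I]$ means that the columns in $\mathcal I$ are set to zero.

Let $\Xi$ denote nonnegative variables from a fixed uniformly integrable family. Suppose that a vector $g$ and a matrix $M$ with $\|M\|\lesssim1$ are independent of $z_i$, and let $E_i$ integrate over $z_i$. Assumptions 1–3 give the following facts.

- **(F1)** We have $|z_i|^2\le\Xi$ and $n|z_i^Tg|^2\le|g|^2\Xi$, the latter conditionally on $g$. If $0\le\xi\lesssim1$ and $E\xi=o_*(1)$, then $E\Xi\xi=o_*(1)$. To see this, split at $\Xi=\varepsilon_n^{-1/2}$.
- **(F2)** If $\varphi$ and its Lipschitz constant are $\lesssim1$, the conditional variance of $\varphi(z_i^TMz_i)$ is $\lesssim\gamma_1$ or $\lesssim\gamma_2$, according to the sample containing $z_i$. By (F1), also $E_i|z_i^TMz_i-E_iz_i^TMz_i|=o_*(1)$.

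**Lemma A.3.** *There is a constant $C_0$ such that, if $\mathcal I$ is contained in four sites, then $S^{[\mathcal I]}\ge C_0^{-1}I$ with probability at least $1-Ce^{-cn}$.*

*Proof.* We use the small-ball method of [14]. It suffices to treat the first block of $S$, with the last four columns removed. Choose $c_1>0$ with $\limsup E\tau(A)<(1-c_1)^2$. Let $S_1$ be that block formed from the first $n_1=\lfloor(1-c_1)n\rfloor$ columns.

For fixed $\epsilon>0$ put $q=n^{-1}\operatorname{tr}(S_1+\epsilon)^{-1}$. Changing one column changes $q$ by at most $2/(n\epsilon)$. The trace of $A$ decreases when columns are removed or $\epsilon I$ is added to $S$. So the Sherman–Morrison formula and (F2) give
$$E\tau(A)\ge\frac1n\sum_{i\le n_1}Ez_i^T(S_1+\epsilon)^{-1}z_i=(1-c_1)\frac{Eq}{1+Eq}+o(1).$$
By McDiarmid's inequality, $q\le1/c_1$ with probability at least $1-e^{-cn}$. On this event, the spectral subspace $\mathcal L$ of $S_1$ for $[0,\epsilon]$ has dimension at most $2\epsilon n/c_1$.

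A unit vector $u$ with $|P_{\mathcal L^\perp}u|^2\ge\epsilon$ satisfies $u^TS_1u\ge\epsilon^2$. Let $\mathcal U$ be the set of all other unit vectors. Summing over $n_1<i\le n-4$ with independent random signs, conditionally on $S_1$,
$$E\sup_{u\in\mathcal U}\Big|\sum_i\pm u^T\mathbf w_i\Big|\le\sqrt{n\dim\mathcal L}+\sqrt{\epsilon np_1}\le C\sqrt\epsilon\,n.$$
Choose $L$ so that $E\min((u^T\mathbf w)^2,L^2)\ge1/2$ for all unit $u$. Symmetrization, contraction and McDiarmid's inequality then give, for small $\epsilon$,
$$\inf_{u\in\mathcal U}\frac1n\sum_i\min((u^T\mathbf w_i)^2,L^2)\ge c_1/4$$
with probability at least $1-e^{-cn}$. ∎

The event in Lemma A.3 does not depend on the columns in $\mathcal I$. We work on it and set inverses with superscript $[\mathcal I]$ to zero off it. The entries of $\Gamma$ are always $\lesssim1$, so the exceptional events contribute only $O(e^{-cn})$ below.

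Let $\mathcal G=(\zeta S-ZD_kZ^T)^{-1}$, so that $\Gamma=Z^T\mathcal GZ$. The Hermitian part of $\omega\mathcal G^{-1}$ is at least $\eta S/2$. Hence
$$\|\mathcal G\|+\|\mathcal GZ\|\lesssim1,\tag{A.11}$$
and the same holds after deleting columns.

Suppose $D_k=D_{\mathcal I}\oplus D_{\mathcal I^c}$. Put $J=\zeta-D_{\mathcal I}$ and $Q=Z_{\mathcal I}^T\mathcal G^{[\mathcal I]}Z_{\mathcal I}$. Woodbury's formula gives
$$\Gamma_{\mathcal{II}}=Q(I+JQ)^{-1},\qquad \mathcal GZ_{\mathcal I}=\mathcal G^{[\mathcal I]}Z_{\mathcal I}(I-J\Gamma_{\mathcal{II}}),\tag{A.12}$$
$$\mathcal G-\mathcal G^{[\mathcal I]}=-\mathcal G^{[\mathcal I]}Z_{\mathcal I}(J^{-1}+Q)^{-1}Z_{\mathcal I}^T\mathcal G^{[\mathcal I]}=-\mathcal GZ_{\mathcal I}JZ_{\mathcal I}^T\mathcal G^{[\mathcal I]}.\tag{A.13}$$
The matrix $Q$ lies in the convex cone where $\bar\omega Q$ has nonnegative Hermitian part. On this cone $\|(J^{-1}+Q)^{-1}\|\lesssim1$. So $Q(I+JQ)^{-1}$ and its first two derivatives are $\lesssim1$ there.

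In particular, let $\mathcal I=\{i,i^*\}$ consist of two uncoupled indices, and put $\chi=\min(1,|Q_{ii^*}|)$. Multiplying the off-diagonal entries of $Q$ by $t\in[-1,1]$ keeps it in the cone. The diagonal entries of $Q(I+JQ)^{-1}$ are even in $t$, and the others are odd. With $\varphi(x)=x/(1+J_{ii}x)$, this gives
$$|\Gamma_{ii^*}|\lesssim\chi,\qquad \Gamma_{ii}=\varphi(Q_{ii})+O(\chi^2),\qquad\varphi(Q_{ii})=\Gamma^{[i^*]}_{ii}.\tag{A.14}$$
Applying (F1) to both columns gives $n\chi^2\lesssim\Xi$.

**Lemma A.4.** *For deterministic $\theta\in U^2$:*

(a) *$n|\nu|^2\lesssim\Xi$ and $E|\nu|^3=o_*(1/n)$.*

(b) *$\operatorname{Var}a\lesssim\gamma_1$, $\operatorname{Var}b\lesssim\gamma_2$, and $E|a-Ea|^2|b-Eb|^2\lesssim\gamma_1\gamma_2+o_*(1/n)$.*

(c) *Any two distinct variables among the $a_j,b_l$ have covariance $o_*(1/n)$, with or without complex conjugation.*

*Proof.* Part (a) follows from (A.14) and (F1). In the same way $E\chi^4=o_*(1/n)$.

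Put $h=E_i\varphi(Q_{ii})$. We claim that
$$\operatorname{Var}h=o_*(1/n).\tag{A.15}$$
Fix a site $s$. Let $Z_s$ contain its columns outside $\mathcal I$, and let $h_s$ be $h$ with these columns deleted. Write $\mathcal G^{[\mathcal I]}=M+M_s$, where $M$ is the resolvent with $Z_s$ also deleted.

The matrix $M_s$ has rank at most 2 and norm $\lesssim1$. Thus $n|z_i^TM_sz_i|\lesssim\Xi$ and $n|h-h_s|\lesssim1$. Taylor's formula, (F1) and (F2) give, in $L^1$,
$$n(h-h_s)=\varphi'(E_iz_i^TMz_i)\operatorname{tr}(\Pi M_s)+o_*(1),$$
where $\Pi=nEz_iz_i^T$ is a coordinate projection. By (A.13),
$$\operatorname{tr}(\Pi M_s)=-\operatorname{tr}\big[(J_s^{-1}+Z_s^TMZ_s)^{-1}Z_s^TM\Pi MZ_s\big].$$
The matrices $Z_s^TMZ_s$ and $Z_s^TM\Pi MZ_s$ are within $o_*(1)$ in $L^1$ of their expectations over $Z_s$. For diagonal entries this is (F2), and off-diagonal entries have second moment $\lesssim1/n$.

So $n(h-h_s)$ is within $o_*(1)$ in $L^1$ of a bounded variable independent of $Z_s$. By boundedness the same holds in $L^2$. The Efron–Stein inequality proves (A.15).

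Given the columns outside $\mathcal I$, the variables $\Gamma_{ii}^{[i^*]}$ and $\Gamma_{i^*i^*}^{[i]}$ are independent. Their conditional variances are bounded by (F2), and their conditional means obey (A.15). This proves (b) and (c) for these two variables.

Replacing them by $\Gamma_{ii}$ and $\Gamma_{i^*i^*}$ adds errors $O(\chi^2)$. The cost in (b) is $O(E\chi^4)$. The cost in (c) is $O(E\chi^2\xi)$ with $\xi\lesssim1$ and $E\xi=o_*(1)$. Both are $o_*(1/n)$. ∎

### A.3. The martingale

Let $\mathcal F_k$ consist of the events invariant under separate permutations of the last $m$ columns of $X$ and of $Y$. These $\sigma$-fields increase with $k$. The variables $a^{(k)},b^{(k)},\nu^{(k)}$ are $\mathcal F_{k+1}$-measurable. Given $\mathcal F_k$, the triple $(a,b,\nu)$ is distributed as $(a_j,b_l,\nu_{jl})$ with $j,l>k$ independent and uniform. In particular,
$$\pi_k:=E\Big[\frac{\nu}{1-ab}\,\Big|\,\mathcal F_k\Big]=\frac1{m^2}\sum_{j,l>k}\frac{\nu_{jl}}{1-a_jb_l}.$$
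Put $\Psi_k=-2\big(\nu/(1-ab)-\pi_k\big)$. These are martingale differences.

**Lemma A.5.** *For deterministic $\theta\in U^2$, $E|\pi_k|\lesssim(mn)^{-1/2}$. Consequently $|ER^{(k)}|\lesssim(mn)^{-1/2}$ and $E|R(\theta)|\lesssim1$.*

*Proof.* By (A.3), $(1-a_jb_l)^{-1}=H(q_j,q_l')$, where $H$ is analytic and $\lesssim1$ on $U^2$. Apply Cauchy's formula in the first variable, on the circle midway between $\partial\mathbb D$ and $\partial U$. It then suffices to bound
$$E\Big|m^{-1}\sum_lH(w,q'_l)\nu_{jl}\Big|$$
for fixed $w$ and $j$.

By (A.14), replacing $q'_l$ by its value with $z_j$ deleted costs $O(E\chi^3)=O(1/n)$. By (A.12),
$$\nu_{jl}=d\,\big(1-(\zeta-\beta)\Gamma_{jj}\big)\,z_j^T\mathcal G^{[j]}z_{l'}.\tag{A.16}$$
The remaining sum is therefore $\lesssim|z_j^T\mathcal G^{[j]}Z^{[j]}u|$, where $u$ is independent of $z_j$ and $|u|\lesssim m^{-1/2}$. By (A.11) its expectation is $\lesssim(mn)^{-1/2}$.

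The consequences follow from (A.5), Lemma A.4(a) and the orthogonality of the $\Psi_k$. ∎

The next lemma shows that $\bar\theta$ continues to center $a$ and $b$ while the sites are coupled. Let $\kappa_n^2=\gamma_1\gamma_2+\varepsilon_n/n$, with $\varepsilon_n$ from Lemma A.4. Then $\kappa_n\to0$ and $n\kappa_n^2=\Lambda_n+o(1)$. That lemma gives
$$|Eab|+E|ab|^2\lesssim\kappa_n^2+|Ea|^2+|Eb|^2.\tag{A.17}$$

**Lemma A.6.** *At $\theta=\bar\theta$,*
$$|Ea^{(k)}|+|Eb^{(k)}|\lesssim s_k:=\kappa_n\log(en/m)+(mn)^{-1/2}.$$

*Proof.* Let $\theta_k$ be the zero of $e_k=(Ea^{(k)},Eb^{(k)})$, so that $\theta_0=\bar\theta$. Logarithmic differentiation of (A.6) gives, for $m\ge2$,
$$d\,\partial_\beta E\{\log(1-ab)+R^{(k)}\}=m\,Ea^{(k)}-(m-1)\,Ea^{(k+1)}.\tag{A.18}$$
The same holds with $\partial_\alpha$ and $b$ on the right.

By (A.4), (A.17) and Lemma A.2,
$$|E\log(1-ab)|\lesssim\kappa_n^2+|\theta-\theta_k|^2.$$
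Cauchy's estimate on a polydisc of radius $c\eta^3\kappa_n$ shows that the gradient of this expectation at $\theta_k$ is $\lesssim\kappa_n$. By Lemma A.5 and Cauchy's estimate, the gradient of $ER^{(k)}$ there is $\lesssim(mn)^{-1/2}$. Now (A.18) and Lemma A.2 give
$$|\theta_{k+1}-\theta_k|\lesssim|e_{k+1}(\theta_k)|\lesssim m^{-1}\{\kappa_n+(mn)^{-1/2}\}.$$
Summing, $|\theta_k-\bar\theta|\lesssim s_k$. Apply Lemma A.2 once more. ∎

Thus, at $\bar\theta$ and for each fixed $\epsilon>0$,
$$\max_{m\ge\epsilon n}\big(E|a|^2+E|b|^2\big)=o_*(1).\tag{A.19}$$
On the circle $|\zeta|=10$, (A.3) gives $|a_j|,|b_l|,\|K_1\|,\|K_2\|\le1/4$ for $\theta\in\mathbb D^2$.

**Lemma A.7.** *At $\theta=\bar\theta$, $\sum_kE|\pi_k|\to0$ uniformly on $|\zeta|=10$.*

*Proof.* By Lemma A.5, the terms with $m<\epsilon n$ contribute at most $C\sqrt\epsilon$. We show that $E|\pi_k|=o(1/n)$ uniformly for $m\ge\epsilon n$.

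Expand $(1-a_jb_l)^{-1}$ in a geometric series. The matrix $(\nu_{jl})$ has bounded norm, so the nonconstant terms contribute at most
$$Cm^{-1}(E|a|^2E|b|^2)^{1/2}=o(1/n).$$

For the constant term, let $u$ have entries $1/m$ at the uncoupled primed indices and 0 elsewhere. Put $\xi_j=z_j^T\mathcal G^{[j]}Zu$, so that $E|\xi_j|^2\le C/(mn)$. By (A.16), Lemma A.4(b) and Cauchy–Schwarz,
$$m^{-2}\sum_{j,l}\nu_{jl}=c_0\,m^{-1}\sum_j\xi_j+o(1/n)\quad\text{in }L^1,$$
with $c_0$ deterministic and bounded.

Let $\xi_j^{[i]}$ be $\xi_j$ with $z_i$ also deleted. By (A.11) and (A.13), $E|\xi_j-\xi_j^{[i]}|^2\le C/(mn^2)$. Each $\xi_j$ is linear in the centered vector $z_j$. Hence, for $i\ne j$,
$$|E\xi_j\bar\xi_i|=\big|E(\xi_j-\xi_j^{[i]})\overline{(\xi_i-\xi_i^{[j]})}\big|\le C/(mn^2).$$
So $E|\sum_j\xi_j|^2\le C/n$, which finishes the proof. ∎

Changing one column changes $A$ or $B$ by a matrix of bounded rank and norm. The normalized trace of any fixed word in $A,B,P_k$ therefore has variance $O(1/n)$. By passing to subsequences, we may assume from now on that $\mu_A$ and $\mu_B$ converge weakly in probability to deterministic laws.

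**Lemma A.8.** *If $k/n\to s$, then $A,B,P_k$ are asymptotically free in probability.*

*Proof.* By Lemma A.3, replacing $S$ by $S+\epsilon I$ moves $A$ and $B$ by at most $C_0\epsilon$ in norm with probability tending to one. So we may make this replacement, with $\epsilon$ fixed.

Let $M=(S^{[i,i']}+\epsilon)^{-1}$ and $q=z_i^TMz_i$. Let $u$ have entries $u_j=z_j^TMz_i$ for $j\ne i$, and $u_i=0$. Then
$$A=A^{[i]}+e_ie_i^T-(1+q)^{-1}(e_i-u)(e_i-u)^T.$$
The same formula holds for $B$, with $q'$ and $u'$.

Consider the change in the trace of a fixed word caused by inserting site $i$. It is bounded. It is a polynomial in $(1+q)^{-1}$, $(1+q')^{-1}$ and forms $u^T\Omega u$, $u^T\Omega u'$, $u'^T\Omega u'$, where each $\Omega$ is bounded and independent of site $i$. By (F2) and independence, these quantities concentrate around values that do not depend on the law of site $i$.

Replacing the sites one by one with standard Gaussian vectors thus changes the expected normalized trace by $o(1)$. For Gaussian data, $A$ and $B$ are independent and orthogonally invariant. Bounded matrices with convergent spectral laws, conjugated by independent Haar orthogonal matrices, are asymptotically free from each other and from $P_k$ [7]. ∎

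### A.4. Proofs of Theorem 2.1, Theorem 2.2(a) and Corollary 2.1

**Passing from $\hat\theta$ to $\bar\theta$.** Lemmas A.2 and A.4 with $k=0$ give $E|\hat\theta-\bar\theta|^2=o_*(1/n)$. The gradient of $\Phi$ vanishes at $\hat\theta$, and its Hessian is $\lesssim n$. Hence
$$E|\Phi(\hat\theta)-\Phi(\bar\theta)|=o_*(1).\tag{A.20}$$
By Lemma A.5 and Cauchy's formula, $E\sup_{\mathbb D^2}(|R|+|\nabla R|)\lesssim1$. Therefore
$$E|R(\hat\theta)|\lesssim1,\qquad R(\hat\theta)-R(\bar\theta)\to0\ \text{ in probability}.\tag{A.21}$$
The convergence is uniform on $|\zeta|=10$, by Cauchy's estimate in $\zeta$.

**Proof of Corollary 2.1.** Apply (A.9) to (A.20). Then use (A.8) and its counterpart for $E\Phi(\bar\theta)$. ∎

**Proof of Theorem 2.1.** By (A.9), (A.10) and (A.21), it suffices to treat $R(\bar\theta)[f]$ for a polynomial $f$. We integrate over $|\zeta|=10$. Let $\rho_\infty$ be the deterministic limit of $\rho$ along the chosen subsequence.

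By (A.5), (A.19), (F1) and Lemmas A.4(a) and A.7, we have in $L^1$
$$R(\bar\theta)=\sum_k\Psi_k-\sum_kE[\nu^2\mid\mathcal F_k]+o(1),\tag{A.22}$$
$$\sum_kE[\Psi_k(\zeta)\Psi_k(\zeta')\mid\mathcal F_k]=4\sum_kE[\nu(\zeta)\nu(\zeta')\mid\mathcal F_k]+o(1).\tag{A.23}$$
Here the terms with $m<\epsilon n$ are controlled by $E|\nu|^2\le C/n$. We have also used $\sum_kE|\nu|^4\to0$ and
$$E|\pi_k|^2\le(E|\pi_k|\,E|\pi_k|^3)^{1/2}=o(m^{-1/4}n^{-3/4}).$$

Let $k/n\to s\in(0,1)$, $P=P_k$ and $N_i=(K_1PK_2P)^{i-1}K_1PK_2$. By (A.2),
$$nE[\nu(\zeta)\nu(\zeta')\mid\mathcal F_k]=\frac{n^2}{m^2}\sum_{i,j\ge1}\tau\big(P^\perp N_i(\zeta)P^\perp N_j(\zeta')^T\big).$$
The series converges geometrically. By Lemma A.8, each term converges to a mixed moment of free variables, in which the $K$'s are centered.

Such a moment is a sum over noncrossing partitions of the $K$'s. Each partition contributes its free cumulants times the moments of the projections along its Kreweras complement [19, Theorem 14.4]. A contributing partition has no singleton and no block containing both a $K_1$ and a $K_2$.

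Neighboring $K$'s are of different types except across the two factors $P^\perp$. A noncrossing partition with more than one block has two blocks that are cyclic intervals. So these two pairs must be blocks. Removing them and repeating shows that $i=j$ and that the partition is the mirror pairing. Its contribution is $(1-s)^2s^{2i-1}\rho_\infty^i$.

By dominated convergence, in $L^1$,
$$\sum_kE[\nu(\zeta)\nu(\zeta')\mid\mathcal F_k]\to\int_0^1\frac{s\rho_\infty}{1-s^2\rho_\infty}\,ds=-\tfrac12\log(1-\rho_\infty(\zeta,\zeta')).$$
Thus the second term in (A.22) converges to the limit of $\mathcal M_n$, and (A.23) converges to the limit of $\mathcal V_n$.

The variables $\Psi_k[f]$ are real martingale differences with $\sum_kE|\Psi_k[f]|^3\to0$. The sum of their conditional variances converges in $L^1$ to the limit of $\mathcal V_n[f,f]$, a constant. Along a further subsequence, both statements hold almost surely under the conditional law given $\mathcal F_0$. These are the hypotheses of the martingale CLT [11, Corollary 3.1], which gives (2.5). ∎

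**Proof of Theorem 2.2(a).** Work at $\bar\theta$. Lemma A.6 gives
$$\sum_ks_k^2\le C\Lambda_n+o(1),\qquad \sum_km^{-1/2}s_k\le C\Lambda_n^{1/2}+o(1).$$
By (A.17), $\sum_kE|ab|^2=o_*(1)$. This controls both the error in (A.4) and the martingale part of $\sum_ka^{(k)}b^{(k)}$.

The predictable part is $\sum_k(m^{-1}\sum_ja_j)(m^{-1}\sum_lb_l)$. By Lemmas A.4 and A.6, its $L^1$ norm is
$$\lesssim\sum_k\big(\sqrt{\gamma_1/m}+s_k\big)\big(\sqrt{\gamma_2/m}+s_k\big)=o(1).$$
So $E|\mathcal D(\bar\theta)|=o_*(1)$.

By (A.7), (A.20) and (A.21), we have $E|\mathcal D(\hat\theta)|\lesssim1$, and $\mathcal D(\hat\theta)\to0$ in probability uniformly on $|\zeta|=10$. This proves the claim for polynomials, and (A.9) extends it to smooth $f$. ∎

### A.5. The i.i.d. case

Put $\tilde\gamma_1=n^{-1}E\min(W_{11}^4,n^2)$, and define $\tilde\gamma_2$ in the same way from $V_{11}$.

**Lemma A.9.** *In the i.i.d. case, Assumption 3 holds and $\gamma_i\le C\tilde\gamma_i\to0$.*

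*Proof.* Split each entry into a centered bounded part and a centered part of small variance. Unit linear combinations of the first parts have bounded fourth moments, and those of the second parts have small variance. This gives uniform integrability.

Let $\hat{\mathbf w}$ have entries $\hat W=W\mathbf 1(|W|\le\sqrt n)$. Then
$$P(\hat{\mathbf w}\ne\mathbf w)\le C\tilde\gamma_1,\qquad|E\hat W|\le n^{-1/2},\qquad E\hat W^4\le n\tilde\gamma_1.\tag{A.24}$$
Expanding the variance gives $\operatorname{Var}(\hat{\mathbf w}^TM\hat{\mathbf w})\le Cn^2\tilde\gamma_1$ for $\|M\|\le1$. Hence $\gamma_1\le C\tilde\gamma_1$. Finally, $\tilde\gamma_1\to0$ by dominated convergence. ∎

**Proof of Theorem 2.2(b).** Lemma A.9, part (a) and Theorem 2.1 give (i)⇒(ii). The implication (ii)⇒(iii) is immediate.

Suppose (iii) holds and (i) fails. Along a subsequence $n\tilde\gamma_1\tilde\gamma_2\ge c$, so that $n\tilde\gamma_1\to\infty$ and $n\tilde\gamma_2\to\infty$. We may assume that $\mathcal V_n[x,x]$ converges in probability to a constant $\mathcal V$. Put
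$$\Upsilon_A=\sum_i(A_{ii}-\tau A)^2,\qquad \hat\Lambda=\frac{\Upsilon_A\Upsilon_B}{n-1}.$$

*Step 1: $\hat\Lambda\to0$ in probability.* Write $G_n(x)=\mathcal D+\mathcal Q$, where $\mathcal D=\mathcal D_n[x]$ and $\mathcal Q=\sum_{i\ne j}A_{ij}B_{ij}$. Given $\mathcal F_0$, these are statistics of a uniform permutation. Expansion over the patterns of equal indices gives
$$E[\mathcal D^2\mid\mathcal F_0]=\hat\Lambda,\qquad E[\mathcal D^4\mid\mathcal F_0]\le C(\hat\Lambda+\hat\Lambda^2).\tag{A.25}$$

For $i\ne j$ decompose $A_{ij}=c_A+u_i+u_j+\tilde A_{ij}$, with $\sum_iu_i=0$ and $\sum_{j\ne i}\tilde A_{ij}=0$. Since $\|A\|\le1$, we have $|c_A|\le C/n$ and $\sum_iu_i^2\le C/n$. Decompose $B$ in the same way.

Correspondingly $\mathcal Q=\mathcal Q_0+\mathcal Q_1+\mathcal Q_2$. Here $\mathcal Q_0=E[\mathcal Q\mid\mathcal F_0]$ is bounded and $E\mathcal Q_1^2\le C/n$. The term $\mathcal Q_2=\sum_{i\ne j}\tilde A_{ij}\tilde B_{ij}$ is conditionally orthogonal to $\mathcal D$, and
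$$E[\mathcal Q_2^2\mid\mathcal F_0]=\frac{2}{n(n-3)}\sum_{i\ne j}\tilde A_{ij}^2\sum_{i\ne j}\tilde B_{ij}^2\le\frac n{n-3}\mathcal V_n[x,x].$$
The equality is Schur orthogonality for the irreducible representation of dimension $n(n-3)/2$ on such arrays.

By Theorem 2.1, $\mathcal Q$ is conditionally asymptotically $N(0,\mathcal V)$. Its conditional second moments are bounded, so $\mathcal Q_0\to0$ in probability. Hence $\mathcal Q_2\Rightarrow N(0,\mathcal V)$. Since $\limsup E\mathcal Q_2^2\le\mathcal V$, it follows that $E\mathcal Q_2^2\to\mathcal V$ and that $\mathcal Q_2^2$ is uniformly integrable.

By (iii), also $\mathcal D+\mathcal Q_2\Rightarrow N(0,\mathcal V)$. So $\mathcal D$ is tight. By (A.25) and the Paley–Zygmund inequality, $\hat\Lambda$ is tight as well.

For fixed $L$, the variables $(\mathcal D+\mathcal Q_2)^2\mathbf 1(\hat\Lambda\le L)$ are uniformly integrable. Their expectations therefore have upper limit at most $\mathcal V$. Orthogonality gives
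$$\limsup E\hat\Lambda\mathbf 1(\hat\Lambda\le L)\le\limsup E\mathcal Q_2^2\mathbf 1(\hat\Lambda>L).$$
The right side tends to 0 as $L\to\infty$. This proves Step 1.

*Step 2: $P(\Upsilon_A\ge cn\tilde\gamma_1)\ge c$.* Let $\mathcal I=\{1,2,3,4\}$, let $M$ be the first block of $(S^{[\mathcal I]})^{-1}$, and put $Q_{ij}=\mathbf w_i^TM\mathbf w_j/n$. Then $A_{\mathcal{II}}=Q(I+Q)^{-1}$. Define
$$\phi(x)=\frac x{1+x},\qquad \chi_{ij}=\frac{|Q_{ij}|}{\sqrt{(1+Q_{ii})(1+Q_{jj})}}\le1,\qquad\chi=\max_{i\ne j}\chi_{ij}.$$
Normalizing the diagonal of $I+Q$ shows that $|A_{ii}-\phi(Q_{ii})|\le C\chi^2$.

The vectors $g_j=M\mathbf w_j/\sqrt{n(1+Q_{jj})}$ are bounded, and $\sqrt n\,\chi_{12}\le\min(|\mathbf w_1^Tg_2|,|\mathbf w_2^Tg_1|)$. On the event $\hat{\mathbf w}_1\ne\mathbf w_1$, use $\chi_{12}^4\le(\mathbf w_2^Tg_1)^2/n$. On its complement, use $\chi_{12}^4\le(\hat{\mathbf w}_1^Tg_2)^4/n^2$. By (A.24),
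$$E\chi^4\le C\tilde\gamma_1/n.$$

Let $\xi_i=(A_{2i-1,2i-1}-A_{2i,2i})^2$. Conditional independence given $M$ and the last bound yield
$$E\xi_1^2\le E\xi_1\le C\tilde\gamma_1,\qquad E\xi_1\xi_2\le C\tilde\gamma_1^2.\tag{A.26}$$

We next show that $E\xi_1\ge c\tilde\gamma_1$. Condition on $M$. Up to a term with second moment at most $C/n$, the difference $Q_{11}-Q_{22}$ is the sum of the independent symmetric variables $\Theta_i=M_{ii}(W_{i1}^2-W_{i2}^2)/n$. Khinchin's and the Paley–Zygmund inequalities give
$$E\min\Big\{1,\Big(\sum_i\Theta_i\Big)^2\Big\}\ge c\,E\min\Big\{1,\sum_i\Theta_i^2\Big\}\ge c\min\Big\{1,\sum_iE\min(1,\Theta_i^2)\Big\}\ge\frac{c\,\tilde\gamma_1}n\sum_iM_{ii}^2.$$
The last step uses $\|M\|\le C_0$, $n\tilde\gamma_1\to\infty$ and
$$E\min\{(W_{11}^2-W_{12}^2)^2,n^2\}\ge cn\tilde\gamma_1-C.$$
Moreover, $E\operatorname{tr}M/n\ge E\tau(A)-o(1)$, so $n^{-1}E\sum_iM_{ii}^2\ge c$.

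For a fixed $L$ we have $|\phi(Q_{11})-\phi(Q_{22})|\ge c\min(1,|Q_{11}-Q_{22}|)$ unless both $Q_{11}$ and $Q_{22}$ exceed $L$. For large $L$, Markov's inequality gives
$$P(Q_{11}>L\mid M)\le2P(|Q_{11}-Q_{22}|\ge1\mid M)\le C\tilde\gamma_1.$$
The exceptional event thus has probability at most $C\tilde\gamma_1^2$. Altogether,
$$E\xi_1\ge c\tilde\gamma_1-C/n-C\tilde\gamma_1^2\ge c'\tilde\gamma_1.$$
Since $\Upsilon_A\ge\frac12\sum_{i\le n/2}\xi_i$, Step 2 follows from (A.26) and the Paley–Zygmund inequality.

The same bound holds for $\Upsilon_B$, which is independent of $\Upsilon_A$. Hence $\hat\Lambda\ge c\,n\tilde\gamma_1\tilde\gamma_2\ge c'$ with probability bounded away from zero. This contradicts Step 1. ∎

## References

1. Anatolyev, S. and Yaskov, P. (2017). Asymptotics of diagonal elements of projection matrices under many instruments/regressors. *Econometric Theory* **33**.
2. Bai, Z. and Zhou, W. (2008). Large sample covariance matrices without independence structures in columns. *Statist. Sinica* **18**.
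3. Bao, Z., Hu, J., Xu, X. and Zhang, X. Spectral statistics of sample block correlation matrices. arXiv:2207.06107.
4. Bao, Z., Schnelli, K. and Xu, Y. Central limit theorem for mesoscopic eigenvalue statistics of the free sum of matrices. arXiv:2001.07661.
5. Belinschi, S. T. and Bercovici, H. (2007). A new approach to subordination results in free probability. *J. Anal. Math.* **101**.
6. Chen, H., Pan, G. and Wang, C. Phase transition of Schott's statistic for high-dimensional heavy-tailed data. arXiv:2606.12943.
7. Collins, B. and Śniady, P. (2006). Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. *Comm. Math. Phys.* **264**.
8. Dörnemann, N. (2023). Likelihood ratio tests under model misspecification in high dimensions. *J. Multivariate Anal.* **193**.
9. Girko, V. L. (1990). *Theory of Random Determinants*. Kluwer.
10. Haagerup, U. (1997). On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables. *Fields Inst. Commun.* **12**.
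11. Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press.
12. Heiny, J., Hu, X. and Seo, F. Non-Gaussian fluctuations for traces of squared sample correlation matrices in high dimensions. arXiv:2608.05871.
13. Heiny, J. and Parolya, N. Log determinant of large correlation matrices under infinite fourth moment. arXiv:2112.15388.
14. Koltchinskii, V. and Mendelson, S. (2015). Bounding the smallest singular value of a random matrix without concentration. *Int. Math. Res. Not.*
15. Li, H. Adaptable regularized CCA tests for independence of high-dimensional random vectors. arXiv:2607.10500.
16. Li, Y., Pan, G., Xie, J. and Zhou, W. Necessary and sufficient condition for CLT of linear spectral statistics of sample correlation matrices. arXiv:2409.12536.
17. Mingo, J. A. and Popa, M. (2013). Real second order freeness and Haar orthogonal matrices. *J. Math. Phys.* **54**.
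18. Najim, J. and Yao, J. (2016). Gaussian fluctuations for linear spectral statistics of large random covariance matrices. *Ann. Appl. Probab.* **26**.
19. Nica, A. and Speicher, R. (2006). *Lectures on the Combinatorics of Free Probability*. Cambridge Univ. Press.
20. Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford Univ. Press. (Source for the Efron–Stein, McDiarmid, symmetrization and contraction inequalities.)
21. Székely, G. J. and Rizzo, M. L. (2014). Partial distance correlation with methods for dissimilarities. *Ann. Statist.* **42**.
22. Voiculescu, D. (1991). Limit laws for random matrices and free products. *Invent. Math.* **104**. (Origin of the asymptotic freeness theorem used in Lemma A.8.)
23. Wachter, K. W. (1980). The limiting empirical measure of multiple discriminant ratios. *Ann. Statist.* **8**.
24. Wilks, S. S. (1935). On the independence of $k$ sets of normally distributed statistical variables. *Econometrica* **3**.
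25. Yang, Y. and Pan, G. (2015). Independence test for high dimensional data based on regularized canonical correlation coefficients. *Ann. Statist.* **43** 467–500.
26. Yaskov, P. (2016). Necessary and sufficient conditions for the Marchenko–Pastur theorem. *Electron. Commun. Probab.* **21**.
27. Zheng, S. (2012). Central limit theorems for linear spectral statistics of large dimensional $F$-matrices. *Ann. Inst. Henri Poincaré Probab. Stat.* **48**.
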